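\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{obs}[prop]{Observation}
\newtheorem{cory}[prop]{Corollary}
\newtheorem{deff}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{quest}{Question}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\dM}{\operatorname{dM}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{SRM}}
\newcommand{\Nbh}{\operatorname{Nbh}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Recursive Spectra: A Short Proof]{Recursive Spectra of Disintegrated Theories and Modular Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

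\begin{abstract}
Let $T$ be a strongly minimal theory in a finite signature which is disintegrated or is the theory of a modular group. Andrews and Medvedev showed that if $T$ has a recursive model of positive dimension, then all its countable models are recursively presentable, so that its recursive spectrum is $\emptyset$, $\{0\}$, or $\omega+1$. We give a short proof of both cases. For groups, the rank--nullity formula yields an algorithm for the Morley rank of a positive primitive formula, and this replaces the analysis of the quasiendomorphism ring. For disintegrated theories, no model completeness theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Definitions}
Much of the recursive model theory of strongly minimal sets is driven by one question.
\begin{quest}
If one countable model of a theory can be presented recursively, which of the others can?
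\end{quest}

All our theories are complete and, outside of historical remarks, all \textbf{signatures are finite}.

\begin{deff}
The \emph{basic relations} of a structure are its relations together with the graphs of its functions and constants. A structure on $\omega$ is \emph{recursive} if its basic relations are recursive. Any isomorphic copy of such a structure is \emph{recursively presentable}.
\end{deff}

Baldwin and Lachlan \cite{BL} showed that a strongly minimal theory $T$ which is not $\aleph_0$-categorical has countable models $M_0\prec M_1\prec\dots\prec M_\omega$, listed by increasing dimension, and no others. The answer to the question is recorded by the \emph{spectrum}
$$\Spec(T)=\{i\leq\omega \mid M_i \text{ is recursively presentable}\}.$$
The first spectrum other than $\emptyset$ and $\omega+1$ was found by Goncharov \cite{Gon}. Herwig, Lempp, and Ziegler \cite{HLZ} realized $\{0\}$ by a disintegrated theory in a finite signature. Further spectra in finite signatures come from Hrushovski constructions \cite{And,AMer}. For disintegrated theories in infinite signatures, see \cite{AL}.

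\subsection{The conjecture and its known cases}
Andrews and Medvedev \cite{AM} conjectured that, in a finite signature, the Zilber Trichotomy leaves room for no spectra but $\emptyset$, $\{0\}$, and $\omega+1$. They established two cases, in the following strong form.

\begin{mainthm}[Andrews, Medvedev]
Let $T$ be a strongly minimal theory in a finite signature. Suppose that $T$ is disintegrated, or that $T$ is locally modular and expands a group. If $T$ has a recursive model of positive dimension, then every countable model of $T$ is recursively presentable.
\end{mainthm}

Every $M_i$ with $i>0$ has positive dimension, so for such $T$ the spectrum is either $\omega+1$ or a subset of $\{0\}$. Our purpose is to give a simpler proof of this theorem. We do not address the remaining cases of the conjecture, which concern finite covers.

\subsubsection{What is new}
For a group, the main difficulty is to enumerate algebraic closure in the given model. In \cite{AM} this takes several changes of signature ending in a binary one, a calculus of words for quasiendomorphisms, and a row reduction of matrices of such words. We replace all of this by one remark. The ranks of the kernel and the image of a homomorphism can both be approximated from below, and their sum is the rank of the domain. So if the rank of the domain is known, both can be computed (Proposition \ref{rank}). We then obtain each model as a sum of copies of the algebraic closure of one point, without constructing the quasiendomorphism ring or splitting the model as a direct sum.

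For a disintegrated theory, we dispense with the model completeness theorem of \cite{GHLLM} and with the automorphism argument that identifies connected components with interalgebraicity classes. In both cases a single change of signature suffices, and it is recursive because of definability of types (Lemma \ref{almostall}).

\subsubsection{What is borrowed}
The overall plan is that of \cite{AM}: improve the signature, enumerate some pieces of the given model, and reassemble them. So are the inductions on rank and degree, and the step from a finite union of cosets to a group. The test for lower bounds on rank appears in \cite[\S3.2]{AM}, where it is used to compute ranks with the oracle $0'$. Approximating from two sides is the familiar idea behind Post's theorem. The comparison of neighborhoods comes from \cite{HLZ} and \cite{AM}. Proposition \ref{ma} is a variant of a theorem of Laskowski \cite{Las}, and Lemma \ref{ppacl} is well known (see \cite{BB}); we prove both. Apart from the basic theory of Morley rank, we quote only the three textbook results stated as Facts \ref{deftypes}, \ref{HP}, and \ref{BM}.

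\subsection{Strongly minimal structures}
General references are \cite{Mar} and \cite{Pil}. Let $U$ be a strongly minimal structure of cardinality $\aleph_1$. Then $U$ is saturated, and $\acl$ is a pregeometry on $U$. Morley rank is additive and is definable in families. Over a countable set, any two non-algebraic elements are conjugate under an automorphism. The theory is \emph{disintegrated} if $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all nonempty $A$.

A subset of $U^n$ is \emph{almost $\emptyset$-definable} if it is definable and has only finitely many conjugates, that is, if it is definable over $\acleq(\emptyset)$. Such a set is definable over every elementary submodel, and so meets each of them unless it is empty. Its rank is the largest dimension of any of its points, and the points of that dimension are its \emph{generic} points. Types over $\acleq(\emptyset)$ are stationary, so every tuple is a generic point of an almost $\emptyset$-definable set of Morley degree $1$.

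For definable sets $P\neq\emptyset$ and $X$, we write $P\subseteq^*X$ if $\RM(P\setminus X)<\RM(P)$, where $\RM(\emptyset)=-\infty$. We also write this as $\forall^*\bar z\in P\ (\bar z\in X)$. It says that $X$ contains every point of $P$ which is generic over the parameters.

\begin{obs}\label{basic}
Let $P$, $Q$, $B$, and $X$ be nonempty definable sets.
\begin{enumerate}
\item[(a)] $P\times Q\subseteq^*X$ if and only if $\forall^*\bar y\in P\ \forall^*\bar z\in Q\ ((\bar y,\bar z)\in X)$, and the two quantifiers may be interchanged.
\item[(b)] If $B\subseteq^*X$ and $\RM(B)=\RM(X)$, then the symmetric difference $X\sd B$ has lexicographically smaller (rank, degree) than $X$.
\end{enumerate}
\end{obs}

Indeed, each condition in (a) says that $X$ contains all independent pairs of generic points of $P$ and $Q$. In (b), we remove from $X$ a set of full rank and add a set of smaller rank.

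We use definability of types in its local form.

\begin{fact}[{\cite[Chapter 1, Lemma 2.2]{Pil}}]\label{deftypes}
Let $M$ be a model of a stable theory, $\phi(\bar y,\bar z)$ a formula over $M$, and $p(\bar z)$ a complete type over $M$. Then $\{\bar b\in M\mid\phi(\bar b,\bar z)\in p\}$ is defined by a finite boolean combination of formulae $\phi(\bar y,\bar c)$ with $\bar c\in M$.
\end{fact}

\subsection{Modular groups and abelian structures}
Suppose that $U$ expands a group. The group is then abelian, and we write it additively. Since $U^r$ has Morley degree $1$, its only definable subgroup of rank $r$ is $U^r$ itself. Locally modular strongly minimal theories are one-based, so the following applies.

\begin{fact}[Hrushovski, Pillay \cite{HP}]\label{HP}
If $U$ is locally modular, then every definable subset of $U^n$ is a finite boolean combination of cosets of almost $\emptyset$-definable subgroups of $U^n$.
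\end{fact}

An \emph{abelian structure} is an abelian group $(A,+,-,0)$ with predicates for some subgroups of powers of $A$. A \emph{positive primitive} (pp) formula is an existentially quantified conjunction of atomic formulae, without parameters. Each pp formula defines a subgroup. The Baur--Monk elimination for modules holds in this setting.

\begin{fact}[{see \cite[Fact 2.3]{BB}}]\label{BM}
Modulo the complete theory of an abelian structure, every formula without parameters is equivalent to a boolean combination of pp formulae.
\end{fact}

\subsection{Outline and conventions}
Section 2 proves the Main Theorem for disintegrated theories. Section 3 reduces the group case to abelian structures, and Section 4 treats those.

Throughout, $T$ is strongly minimal, \textbf{$M$ is a recursive model of $T$, and $t$ is an element of $M\setminus\acl(\emptyset)$}. We take $U\succ M$ of cardinality $\aleph_1$ and regard every countable model of $T$ as an elementary submodel of $U$. Our algorithms may use a fixed finite amount of information, such as $t$ or the ranks of the basic relations. We abbreviate ``recursively enumerable'' to r.e.

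\subsection{Effective sets and changes of signature}
\begin{deff}
A set $X\subseteq U^n$ is \emph{effective} if it is almost $\emptyset$-definable and $X\cap M^n$ is recursive.
\end{deff}

The basic relations are effective, and effective sets are closed under boolean operations, products, and permutations of coordinates. They are also closed under $\forall^*$, even when the quantifier ranges over a set not known to be effective.

\begin{lem}\label{almostall}
Let $X\subseteq U^m\times U^n$ be effective, and let $P\subseteq U^n$ be nonempty and almost $\emptyset$-definable. Then $Y=\{\bar y\mid\forall^*\bar z\in P\ ((\bar y,\bar z)\in X)\}$ is effective.
\end{lem}
\begin{proof}
Since rank is definable, $Y$ is almost $\emptyset$-definable. Let $p_1,\dots,p_s$ be the types over $M$ of rank $\RM(P)$ which contain $P$. A tuple $\bar b\in M^m$ lies in $Y$ exactly when each $p_i$ contains the formula $(\bar b,\bar z)\in X$. By Fact \ref{deftypes}, this is a fixed boolean combination of conditions $(\bar b,\bar c)\in X$ with $\bar c\in M^n$, so it is recursive.
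\end{proof}

\begin{lem}\label{change}
Let $U'$ be a structure in a finite signature which has the same universe as $U$ and whose basic relations are effective. For $N\preceq U$, let $N'$ be the substructure of $U'$ on $N$. Suppose that the basic relations of each $N$ are quantifier-free definable in $N'$, with parameters. Then $M'$ is recursive and strongly minimal, and $t$ is not algebraic in $M'$. If all countable models of $\Th(M')$ are recursively presentable, then so are all countable models of $T$.
\end{lem}
\begin{proof}
Every $\emptyset$-definable set of $U'$ is almost $\emptyset$-definable in $U$. Hence $U'$ is strongly minimal, $t$ is not algebraic in it, and $N'\preceq U'$ for every $N\preceq U$. The structure $M'$ is recursive by the definition of effective. A recursive copy of $N'$ yields one of $N$ by evaluating finitely many quantifier-free formulae.
\end{proof}

\section{Disintegrated theories}

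In this section $T$ is disintegrated. We first pass to a signature in which every element has finitely many neighbors, and then build the models from connected components.

\begin{deff}
A definable set $Y\subseteq U^n$ is \emph{mutually algebraic} if each element of $U$ occurs in only finitely many tuples of $Y$. A tuple \emph{splits} if it can be partitioned into two nonempty subtuples which are independent from each other.
\end{deff}

\begin{lem}\label{box}
Suppose that an effective set $X\subseteq U^m\times U^n$ has a generic point $(\bar b,\bar c)$ with $\bar b$ independent from $\bar c$. Then there are effective sets $Y\subseteq U^m$ and $Z\subseteq U^n$ such that $Y\times Z\subseteq^*X$ and $\RM(Y\times Z)=\RM(X)$.
\end{lem}
\begin{proof}
Let $Q$ be an almost $\emptyset$-definable set of degree $1$ with generic point $\bar c$, and put
$$Y=\{\bar y\mid\forall^*\bar z\in Q\ ((\bar y,\bar z)\in X)\},\qquad Z=\{\bar z\mid\forall^*\bar y\in Y\ ((\bar y,\bar z)\in X)\}.$$
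As $Q$ has degree $1$ and $\bar c$ is generic in $Q$ over $\bar b$, we have $\bar b\in Y$. Both sets are effective by Lemma \ref{almostall}. By Observation \ref{basic}(a), $Y\times Q\subseteq^*X$, and interchanging the quantifiers gives $Q\subseteq^*Z$. Thus $\bar c\in Z$. The same observation gives $Y\times Z\subseteq^*X$. Since $Y\times Z$ also contains a generic point of $X$, the ranks agree.
\end{proof}

\begin{prop}\label{ma}
Every effective set $X\subseteq U^n$ is a finite boolean combination of effective mutually algebraic relations, each applied to some of the $n$ variables.
\end{prop}
\begin{proof}
We induct on $(n,\RM(X),\dM(X))$. If $n=1$ or $X=\emptyset$, then $X$ is itself mutually algebraic, so assume otherwise. If some generic point of $X$ splits, permute the coordinates and take $Y$ and $Z$ from Lemma \ref{box}. The inductive hypothesis applies to $Y$ and $Z$, which have smaller arity, and to $X\sd(Y\times Z)$, by Observation \ref{basic}(b). It follows that the statement holds for $X$.

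Suppose now that no generic point $\bar c$ of $X$ splits. No coordinate of such a point is algebraic, since that coordinate would split off. By disintegration, the coordinates interalgebraic with $c_1$ are independent from the rest, so all coordinates are interalgebraic. Hence $\RM(X)=1$, and every point $\bar c$ of $X$ is generic or algebraic. Either way, $\bar c\in\acl(c_i)^n$ for each $i$. By saturation, each set $\{\bar x\in X\mid x_i=b\}$ is finite, so $X$ is mutually algebraic.
\end{proof}

\begin{prop}\label{components}
If the signature of $T$ is relational and all basic relations are mutually algebraic, then every countable model of $T$ is recursively presentable.
\end{prop}
\begin{proof}
Join two elements of $U$ when they occur together in a tuple of a basic relation. Let $\Nbh_n(b)$ be the finite substructure of elements at distance at most $n$ from $b$, and let $\Nbh(b)$ be the connected component of $b$. Since $\Nbh(b)\subseteq\acl(b)$, every elementary submodel of $U$ is a union of components.

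Let $v(b)$ count the tuples containing $b$, summed over the basic relations. The set $\{b\mid v(b)=v(t)\}$ is $\emptyset$-definable and contains $t$, so it is cofinite. Thus $v$ is recursive on $M$. Given $b\in M$, we can therefore find all these tuples by searching, and so compute each $\Nbh_n(b)$. In particular, $\Nbh(t)$ is r.e.

Call $b\in U$ \emph{exceptional} if, for some $n$, no isomorphism $\Nbh_n(b)\to\Nbh_n(t)$ sends $b$ to $t$. Non-algebraic elements are conjugate to $t$, so the exceptional elements lie in $\acl(\emptyset)\subseteq M$, and they form an r.e.\ set. The union $E$ of their components is then also an r.e.\ subset of $M$ contained in $\acl(\emptyset)$. If $b$ is not exceptional, then $\Nbh(b)\cong\Nbh(t)$ by K\"onig's lemma.

A countable model $N\preceq U$ contains $E$, and no tuple of a basic relation meets two components. So $N$ is the disjoint union of $E$ and $\kappa$ copies of $\Nbh(t)$, for some $\kappa\leq\omega$. As $E$ and $\Nbh(t)$ are r.e.\ substructures of $M$, this union is recursively presentable.
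\end{proof}

\begin{thm}\label{disintegrated}
Let $T$ be a disintegrated strongly minimal theory in a finite signature. If $T$ has a recursive model of positive dimension, then all its countable models are recursively presentable. In particular, $\Spec(T)$ is $\emptyset$, $\{0\}$, or $\omega+1$.
\end{thm}
\begin{proof}
Apply Proposition \ref{ma} to each basic relation, and let $U'$ have as its relations the finitely many mutually algebraic sets that appear. By Lemma \ref{change}, it suffices to treat $\Th(M')$, and Proposition \ref{components} does so.
\end{proof}

\section{From modular groups to abelian structures}

In this section $T$ is locally modular and expands a group. Fact \ref{HP} expresses the basic relations in terms of subgroups, and we need these subgroups to be effective. The induction is the one just used, with unions of cosets in place of products.

\begin{prop}\label{cosets}
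Every effective set $X\subseteq U^n$ is a finite boolean combination of almost $\emptyset$-definable cosets of effective subgroups of $U^n$.
\end{prop}
\begin{proof}
We induct on $(\RM(X),\dM(X))$, and may assume $X\neq\emptyset$. By Fact \ref{HP}, $X$ is a finite union of nonempty pieces $D\setminus(D_1\cup\dots\cup D_l)$, where $D$ and the $D_j$ are cosets of almost $\emptyset$-definable subgroups. After subdividing, we may take each $D$ to be a coset of a connected group, and then each $D\cap D_j$ has smaller rank than $D$. A piece of largest rank thus provides an almost $\emptyset$-definable group $H$ of rank $\RM(X)$ with a coset $D\subseteq^*X$. Put
$$B=\{\bar g\mid\forall^*\bar h\in H\ (\bar g+\bar h\in X)\}.$$
This set is effective by Lemma \ref{almostall}. It is the union of all cosets $D'$ of $H$ with $D'\subseteq^*X$, and there are at least one and at most $\dM(X)$ of these. Hence $B\subseteq^*X$ and $\RM(B)=\RM(X)$, so the inductive hypothesis applies to $X\sd B$.

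It remains to treat $B$. Its finitely many $H$-cosets are almost $\emptyset$-definable, so they have representatives $\bar b_1,\dots,\bar b_s\in M^n$. A translation which maps $B$ into itself permutes these cosets, so the stabilizer of $B$ is
$$S=\{\bar g\mid\bar g+B=B\}=\bigcap_{i\leq s}(B-\bar b_i).$$
The first description shows that $S$ is an almost $\emptyset$-definable group containing $H$, and the second that $S\cap M^n$ is recursive. Finally, $B$ is the union of the cosets $\bar b_i+S$, which are almost $\emptyset$-definable because they are finite in number.
\end{proof}

\begin{cory}\label{reduction}
It suffices to prove the group case of the Main Theorem for strongly minimal abelian structures.
\end{cory}
\begin{proof}
Apply Proposition \ref{cosets} to each basic relation, and let $U'$ be $(U,+,-,0)$ with predicates for the finitely many effective subgroups that appear. Each coset involved has a representative in every $N\preceq U$, so it is defined in $N'$ by an atomic formula with parameters. Now apply Lemma \ref{change}.
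\end{proof}

\section{Models of strongly minimal abelian structures}

From now on $M$ is a recursive strongly minimal abelian structure, and rank and algebraic closure refer to its signature. We compute ranks, use them to enumerate algebraic closure, and then assemble the models. For $x\in U$, let $xe_i$ denote the tuple with $x$ in place $i$ and $0$ elsewhere.

\subsection{Ranks via rank--nullity}

\begin{lem}\label{project}
Let $G\leq U^n$ be a $\emptyset$-definable subgroup.
\begin{enumerate}
\item[(a)] $\RM(G)\geq r$ if and only if $\pi(G)=U^r$ for some projection $\pi$ onto $r$ of the coordinates. If $r=\RM(G)$, then $G\cap\ker\pi$ is finite for any such $\pi$.
\item[(b)] $G=U^n$ if and only if $te_1,\dots,te_n\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\RM(G)\geq r$, then some point of $G$ has $r$ independent coordinates. The projection of $G$ onto these is a subgroup of $U^r$ of rank $r$, so it is $U^r$. The rest follows from additivity of rank.

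(b) If the $\emptyset$-definable group $\{x\mid xe_i\in G\}$ contains $t$, then it is infinite, so it is $U$.
\end{proof}

\begin{prop}\label{rank}
There is an algorithm which, given a pp formula, computes the Morley rank of the group it defines.
\end{prop}
\begin{proof}
A pp-definable group is always given by a formula defining it. By Lemma \ref{project}, $\RM(G)\geq r$ if and only if some projection of $G$ onto $r$ coordinates contains $te_1,\dots,te_r$. This is an existential statement about $t$ in the recursive structure $M$. So we can enumerate the true lower bounds for $\RM(G)$, uniformly in $G$.

\begin{claim}
From a pp-definable group $G\leq U^n$, its rank, and an integer matrix $\alpha\colon U^n\to U^m$, we can compute the ranks of $G\cap\ker\alpha$ and $\alpha(G)$.
\end{claim}
\begin{proof}
We can write down pp formulae for both groups, and
$$\RM(G\cap\ker\alpha)+\RM(\alpha(G))=\RM(G).$$
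Enumerate lower bounds for the two summands until two of them add up to $\RM(G)$. Both of these bounds must be exact.
\end{proof}

Any pp formula $\phi(\bar x)$ can be rewritten effectively as
$$\exists\bar y\ \bigwedge_{j\leq m}\alpha_j(\bar x,\bar y)\in H_j,$$
where each $\alpha_j$ is an integer matrix and each $H_j$ is $\{0\}$ or a subgroup named in the signature. Since the signature is finite, we know the rank of
$$G=U^{|\bar x|+|\bar y|}\times H_1\times\dots\times H_m.$$
Let $\alpha(\bar x,\bar y,\bar h_1,\dots,\bar h_m)=(\alpha_j(\bar x,\bar y)-\bar h_j)_{j\leq m}$. Then $\phi$ defines the projection of $G\cap\ker\alpha$ onto the coordinates $\bar x$. One application of the Claim gives the rank of $G\cap\ker\alpha$, and a second gives the rank of this projection.
\end{proof}

\subsection{Algebraic closure}

\begin{lem}\label{ppacl}
An element $b$ lies in $\acl(\bar c)$ if and only if $\phi(b,\bar c)$ holds for some pp formula $\phi(x,\bar y)$ such that $\phi(x,\bar 0)$ defines a finite group.
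\end{lem}
\begin{proof}
For a pp formula $\phi$, the set defined by $\phi(x,\bar c)$ is empty or a coset of the group defined by $\phi(x,\bar 0)$, and that group is finite or all of $U$. This proves ``if.'' It also shows that an element for which there is no such formula satisfies exactly those pp formulae $\phi(x,\bar c)$ which hold of every element. By Fact \ref{BM}, all such elements have the same type over $\bar c$. They include the elements outside $\acl(\bar c)$, so none of them lies in $\acl(\bar c)$.
\end{proof}

\begin{cory}\label{re}
The relation $b\in\acl(\bar c)$ is r.e.\ on $M$.
\end{cory}
\begin{proof}
Search for a formula as in Lemma \ref{ppacl} together with witnesses in $M$ to $\phi(b,\bar c)$, using Proposition \ref{rank} to test whether $\phi(x,\bar 0)$ has rank $0$.
\end{proof}

\subsection{Assembling the models}

\begin{prop}\label{assemble}
Every countable model $N$ of $T$ is recursively presentable.
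\end{prop}
\begin{proof}
Let $F=\acl(\emptyset)$ and $C=\acl(t)$. By Corollary \ref{re}, both are r.e.\ subgroups of $M$. Given $x\in C$, we can decide whether $x\in F$, because by exchange exactly one of the r.e.\ conditions $x\in\acl(\emptyset)$ and $t\in\acl(x)$ holds.

Let $(t_i)_{i<d}$ be a basis of $N$, where $d\leq\omega$. If $d=0$, then $N=F$ is an r.e.\ substructure of $M$ and we are done. Otherwise, choose automorphisms $f_i$ of $U$ which fix $F$ pointwise and send $t$ to $t_i$, so that $f_i(C)=\acl(t_i)$. The group $A=\bigoplus_{i<d}C$ of finitely supported sequences is an r.e.\ set with recursive operations. Define a homomorphism
$$f\colon A\to N,\qquad f\big((x_i)_{i<d}\big)=\sum_{i<d}f_i(x_i).$$
We do not need to compute $f$, only to pull the structure of $N$ back along it.

\begin{claim}[1]
The map $f$ is onto.
\end{claim}
\begin{proof}
Let $b\in N$ be algebraic over $\bar t=(t_0,\dots,t_{m-1})$, where $m\geq1$, and take $\phi(x,\bar y)$ from Lemma \ref{ppacl}. The group defined by $\exists x\,\phi(x,\bar y)$ contains the independent tuple $\bar t$, so it is $U^m$. For $i<m$, choose $b_i$ with $\phi(b_i,t_ie_i)$. Then $b_i\in\acl(t_i)$. Also $b-\sum_ib_i$ satisfies $\phi(x,\bar 0)$, so it lies in $F\subseteq\acl(t_0)$.
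\end{proof}

\begin{claim}[2]
Given $x\in A$, we can decide whether $f(x)=0$.
\end{claim}
\begin{proof}
If some $x_j\notin F$, then $t_j\in\acl(f_j(x_j))$. In that case $f(x)\neq0$, since otherwise $t_j$ would be algebraic over the other $t_i$. If all $x_i$ lie in $F$, then $f(x)=\sum_ix_i$, which we compute in $M$.
\end{proof}

\begin{claim}[3]
Let $H\leq U^n$ be named in the signature. Given $\bar x\in A^n$, we can decide whether $f(\bar x)\in H$.
\end{claim}
\begin{proof}
By Lemma \ref{project}, fix a coordinate projection $\pi$ which maps $H$ onto some $U^r$ and for which $K=H\cap\ker\pi$ is finite. Note that $K\subseteq F^n$. View $\bar x$ as a finitely supported sequence of tuples $\bar x_i\in C^n$. For each $i$ in the support, search $M$ for $\bar h_i\in H$ with $\pi(\bar h_i)=\pi(\bar x_i)$. Such tuples exist in $U$ and are finite in number, so they lie in $C^n$ and the search succeeds.

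Since each $f_i(\bar h_i)$ lies in $H$, we have $f(\bar x)\in H$ if and only if $\sum_if_i(\bar x_i-\bar h_i)\in H$. This sum is in $\ker\pi$, so it lies in $H$ exactly when it equals $\bar k=f_0(\bar k)$ for one of the finitely many $\bar k\in K$. Claim 2 decides these equations.
\end{proof}

Now enumerate $A$, using Claim 2 to discard each element that has the same image as an earlier one. By Claim 1, applying $f$ to this list gives a bijection $\omega\to N$. By Claims 2 and 3, the basic relations of $N$ pull back to recursive relations on $\omega$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{thm}\label{modular}
Let $T$ be a locally modular strongly minimal theory in a finite signature which expands a group. If $T$ has a recursive model of positive dimension, then all its countable models are recursively presentable. In particular, $\Spec(T)$ is $\emptyset$, $\{0\}$, or $\omega+1$.
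\end{thm}
\begin{proof}
Combine Corollary \ref{reduction} with Proposition \ref{assemble}.
\end{proof}

\end{document}
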